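\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\capa}{Cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp Pinching Constants for Pointwise Bounds and\\
Liouville Theorems for Lane--Emden Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $\frac n{n-2}<p<\frac{n+2}{n-2}$. Our subject is the
Gidas--Spruck theory with a merely measurable coefficient.
\medskip

\noindent{\bf Question.} How large must $a\in(0,1]$ be in order that the
positive solutions of
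\[
 au^p\le-\Delta u\le u^p
\]
obey a pointwise bound at an isolated singularity, and in order that there be
no positive solution in $\R^n$?
\medskip

\noindent We define a constant $a_*(n,p)$ by an ordinary differential equation
and show that both properties fail when $a<a_*$. For $p$ near either end of its
interval we prove that $a_*$ is the exact threshold for both, and we classify
the entire solutions at the threshold. For every $p$ we prove that $a_*$ is the
threshold up to a factor $1+O(n^{-2/3})$, uniformly in $p$. The last result
comes from a Hardy inequality for supersolutions. That inequality also shows
that all nonnegative solutions of $-\Delta u\ge u^p$ in $\R^n$ are stable if
and only if $p\le\frac{n+2\sqrt{n-1}}{n-4+2\sqrt{n-1}}$.
\medskip

\noindent{\it Keywords}: Isolated singularity; Liouville theorem; Pointwise
bound; Hardy inequality.
\smallskip

\noindent{\it 2020 Mathematics Subject Classification}: 35B09, 35B44, 35B45,
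35B53, 35J61, 35R45
\end{abstract}

\section{Introduction}

Unless we say otherwise, $n\ge3$ and
\begin{equation}\label{range}
 p_0:=\frac n{n-2}<p<\frac{n+2}{n-2}=:p_1,\qquad
 \alpha=\frac2{p-1},\qquad L=\alpha(n-2-\alpha).
\end{equation}
Thus $\frac{n-2}2<\alpha<n-2$. We write $B_r=B_r(0)\subset\R^n$ and study two
questions.
\medskip

\noindent{\bf Question 1.} For which $a\in(0,1]$ can one find a continuous
$\varphi\colon(0,1)\to(0,\infty)$ with the property that all positive solutions
of
\begin{equation}\label{main}
 au^p\le-\Delta u\le u^p
\end{equation}
in $B_2\setminus\{0\}$ are $O(\varphi(|x|))$ as $x\to0$?
\medskip

A solution of \eqref{main} is a function which lies in $W^{2,q}_{\rm loc}$ for
all $q<\infty$ and satisfies \eqref{main} almost everywhere. In other words
$-\Delta u=K(x)u^p$, where $K$ is measurable and $a\le K\le1$.

\begin{rem}\label{remopt}
The function $L^{1/(p-1)}|x|^{-\alpha}$ solves $-\Delta u=u^p$ in
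$\R^n\setminus\{0\}$. So the estimate
\begin{equation}\label{bound}
 u(x)=O(|x|^{-\alpha})\quad\text{as}\quad x\to0,
\end{equation}
when it is true of all solutions, cannot be improved.
\end{rem}

\noindent{\bf Question 2.} For which $a\in(0,1]$ does \eqref{main} have a
positive solution in $\R^n$?
\medskip

Taliaferro \cite{T2} treats Question 1 for the one-sided inequalities
$0\le-\Delta^mu\le f(u)$. According to the results collected there,
$0\le-\Delta u\le u^p$ admits a pointwise bound exactly when $p\le p_0$. For
larger $p$ a lower bound on $-\Delta u$ is therefore needed, and the issue is
how strong it must be. When $a=1$, Gidas and Spruck \cite{GS} proved
\eqref{bound} and the nonexistence of entire solutions. Taliaferro \cite{T1}
showed that these conclusions persist for $a$ close to $1$ and fail for small
$a$. When $p=p_1$ there is no pointwise bound for any $a<1$; see \cite{TZ}. As
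far as we know, the value of $a$ at which the transition takes place has not
been found for any $n$ and $p$ satisfying \eqref{range}.

We find this value for $p$ near $p_0$ and for $p$ near $p_1$, in every
dimension. For the remaining $p$ we determine it only up to a factor, which
tends to $1$ as $n\to\infty$.

The nearest sharp result we know is the $\sup+\inf$ inequality of Chen and Lin
\cite{CL1} for $ae^u\le-\Delta u\le e^u$ in the plane. It is proved by an
isoperimetric argument, and its extremal is radial with a coefficient that takes
two values. Our extremal has the same form. In our problem, however, Schwarz
symmetrization preserves only the right inequality in \eqref{main}, spherical
averaging preserves only the left one, and moving planes do not apply. A
Liouville property which holds near $p_0$ and fails near $p_1$ was recently
found for the Lane--Emden equation on the lattice \cite{GN}.

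Our proofs use the classification theorem of \cite{CGS}, Talenti's comparison
theorem \cite{Ta}, and the rescaling method of \cite{PQS}. For the Hardy
inequality we also use the free boundary theory of \cite{AC}, a monotonicity
formula from \cite{AM,AFM}, and a criterion of Maz'ya \cite{M}. These three
results are stated at the start of Section~\ref{secentire}.

\section{Results for Question 1}

Let $P$ and $Q$ be the radial solutions of $-\Delta u=u^p$ for which
\[
 P(0)=1,\quad P'(0)=0,\qquad\text{and}\qquad\lim_{r\to\infty}r^{n-2}Q(r)=1.
\]
We consider $P$ up to its first zero; $Q$ is positive on $(0,\infty)$. Put
\[
 \mu_i=\sup_r r^2P(r)^{p-1},\qquad \mu_e=\sup_r r^2Q(r)^{p-1},\qquad
 a_*=\frac{\mu_e}{\mu_i}.
\]
The numbers $\mu_i$ and $\mu_e$ are the largest $\mu$ for which
$-\Delta u=\mu u^p$ has a positive radial solution, equal to $1$ on the unit
sphere, in the interior and in the exterior of $B_1$ respectively. This follows
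from Lemmas \ref{lemode} and \ref{lemrad}. Lemma \ref{lemode} also shows that
$0<a_*<1$, that $a_*\to0$ as $p\to p_0$, that $a_*\to1$ as $p\to p_1$, and that
\[
 \mu_e=L\quad\text{when}\quad p\le p_c:=\frac{n+2\sqrt{n-1}}{n-4+2\sqrt{n-1}}.
\]
The exponent $p_c\in(p_0,p_1)$ appears in the construction of singular solutions
in \cite{CL2}. In the range \eqref{range}, $p\le p_c$ is equivalent to
$4pL\le(n-2)^2$.

Below $a_*$, solutions can be arbitrarily large.

\begin{thm}\label{thmlarge}
Suppose $0<a<a_*$ and $\varphi\colon(0,1)\to(0,\infty)$ is continuous. Then
\eqref{main} has a positive solution $u\in C^2(\R^n\setminus\{0\})$ which is not
$O(\varphi(|x|))$ as $x\to0$.
\end{thm}

Near both ends of the range \eqref{range} the converse holds, and it includes
the borderline value of $a$.

\begin{thm}\label{thmsharp}
There exists $\delta=\delta(n)>0$ with the following property. Suppose
\begin{equation}\label{ends}
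 p_0<p<p_0+\delta\qquad\text{or}\qquad p_1-\delta<p<p_1,
\end{equation}
and $a_*\le a\le1$. Then every positive solution of \eqref{main} in
$B_2\setminus\{0\}$ satisfies \eqref{bound}.
\end{thm}

With Remark \ref{remopt}, these two theorems give the full answer to Question 1
under \eqref{ends}. The number $\delta$ is obtained by compactness. The next
theorem places no restriction on $p$ beyond \eqref{range}.

\begin{thm}\label{thmall}
Suppose
\begin{equation}\label{aupper}
 a^*:=\frac{4\mu_e}{(n-2)^2}<a\le1.
\end{equation}
Then every positive solution of \eqref{main} in $B_2\setminus\{0\}$ satisfies
\eqref{bound}. Moreover, if $\lambda_1$ is the first Dirichlet eigenvalue of
$B_1$, then for all $p$ in \eqref{range}
\begin{equation}\label{ratio}
 1\le\frac{a^*}{a_*}\le\frac{4\lambda_1}{(n-2)^2}=1+O(n^{-2/3}).
\end{equation}
\end{thm}

For $p\le p_c$ the constant is explicit:
\[
 a^*=1-\Big(\frac{p_1-p}{p-1}\Big)^2.
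\]
So if $n\to\infty$ with $\alpha/(n-2)=\beta\in(\frac12,1)$ fixed, the threshold
in Question 1 tends to $4\beta(1-\beta)$. For $p$ close to $p_1$ condition
\eqref{aupper} is empty. We expect Theorem \ref{thmsharp} to hold in the whole
range \eqref{range}, but we have not proved this.

\section{Results for Question 2}

The threshold $a_*$ is realized by a radial function $W\in C^{1,1}(\R^n)$. It is
defined by
\begin{equation}\label{W}
 -\Delta W=\begin{cases}\mu_iW^p,&r<1,\\ \mu_eW^p,&r>1,\end{cases}
 \qquad W(1)=1,\quad W'(1)=-\alpha.
\end{equation}
By Lemma \ref{lemode}, $W$ is a constant multiple of a dilation of $P$ in $B_1$.
Outside $B_1$ it is a constant multiple of a dilation of $Q$ if $p>p_c$, and it
equals $r^{-\alpha}$ if $p\le p_c$. We write
$W_\rho(x)=\rho^{-\alpha}W(x/\rho)$.

\begin{thm}\label{thmexist}
Suppose $0<a<a_*$. Then \eqref{main} has a $C^\infty$ radial solution in $\R^n$
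which lies between two positive multiples of $(1+|x|)^{2-n}$.
\end{thm}

\begin{thm}\label{thmrigid}
Suppose $p$ satisfies \eqref{ends}. If $a>a_*$, then \eqref{main} has no
positive solution in $\R^n$. If $a=a_*$, its positive solutions in $\R^n$ are
exactly the functions
\[
 u(x)=\mu_i^{1/(p-1)}W_\rho(x-x_0),\qquad \rho>0,\quad x_0\in\R^n.
\]
\end{thm}

No symmetry, decay or integrability is assumed here. Since $W$ is not $C^2$, the
following statements are equivalent under \eqref{ends}: $a<a_*$; there is a
positive $C^2$ entire solution; there is no pointwise bound at an isolated
singularity.

\begin{thm}\label{thmliou}
Suppose \eqref{aupper} holds. Then \eqref{main} has no positive solution in
$\R^n$.
\end{thm}

For radial solutions the restriction \eqref{ends} is unnecessary.

\begin{pro}\label{prorad}
For every $p$ in \eqref{range}, the conclusions of Theorem \ref{thmrigid} hold,
with $x_0=0$, in the class of radial solutions.
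\end{pro}

Theorem \ref{thmliou} is a consequence of a result on supersolutions. We write
$\capa F$ for the infimum of $\int|\nabla\zeta|^2$ over all
$\zeta\in C_c^\infty(\R^n)$ with $\zeta\ge1$ on $F$.

\begin{thm}\label{thmhardy}
Suppose $0\le u\in L^p_{\rm loc}(\R^n)$ satisfies $-\Delta u\ge u^p$ in the
sense of distributions. Then for all compact $F\subset\R^n$ and all
$\zeta\in C_c^\infty(\R^n)$,
\begin{equation}\label{hardy}
 \int_Fu^{p-1}\le\frac{\mu_e}{(n-2)^2}\capa F,\qquad
 \int u^{p-1}\zeta^2\le\frac{4\mu_e}{(n-2)^2}\int|\nabla\zeta|^2.
\end{equation}
Both constants are optimal when $p\le p_c$.
\end{thm}

The second inequality with constant $1$ is classical, and \cite{KV} contains
capacitary estimates without sharp constants. What matters for us is that the
constant in \eqref{hardy} can be less than $1$. Call $u$ \emph{stable} if
$p\int u^{p-1}\zeta^2\le\int|\nabla\zeta|^2$ for all $\zeta\in C_c^\infty(\R^n)$.

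\begin{thm}\label{thmstable}
Let $p$ be any exponent greater than $p_0$. All nonnegative distributional
solutions of $-\Delta u\ge u^p$ in $\R^n$ are stable if and only if $p\le p_c$.
\end{thm}

\section{Preliminary results}

We denote by $S$ the unit sphere, by $\bar u(r)$ the mean of $u$ on
$\partial B_r$, and by $\cN f$ the Newtonian potential, so that
$-\Delta\cN f=f$. After $u$ is divided by $\mu_i^{1/(p-1)}$, inequality
\eqref{main} with $a=a_*$ becomes
\begin{equation}\label{norm}
 \mu_eu^p\le-\Delta u\le\mu_iu^p.
\end{equation}

The first lemma is standard Emden--Fowler analysis. Let $t=\log r$,
$v_P(t)=r^\alpha P(r)$ and $v_Q(t)=r^\alpha Q(r)$.

\begin{lem}\label{lemode}
The function $v_P$ has exactly one critical point, a nondegenerate maximum, and
$\mu_e\le\frac{p+1}2L<\mu_i$. If $p>p_c$, then $v_Q$ attains its maximum at its
last critical point and $\mu_e>L$. If $p\le p_c$, then $v_Q'<0$ and $\mu_e=L$.
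Finally, $\mu_i$ extends to a positive continuous function on $[p_0,p_1]$,
$\mu_e\to0$ as $p\to p_0$, and $\mu_i-\mu_e\to0$ as $p\to p_1$.
\end{lem}

\begin{proof}
Both functions solve $v''-bv'-Lv+v^p=0$, where $b=2\alpha-(n-2)>0$. The energy
\[
 E=\tfrac12v'^2-\tfrac L2v^2+\tfrac1{p+1}v^{p+1}
\]
satisfies $E'=bv'^2$. So $E>0$ along $v_P$ and $E<0$ along $v_Q$. At a critical
point of $v_P$ we therefore have $v_P^{p-1}>\frac{p+1}2L$, and hence $v_P''<0$.
As $P$ has a zero, there is exactly one such point. Likewise
$0<v_Q^{p-1}<\frac{p+1}2L$ on $\R$, and $v_Q\to L^{1/(p-1)}$ as $t\to-\infty$.

The characteristic equation at this equilibrium is
$\kappa^2-b\kappa+(p-1)L=0$, with discriminant $(n-2)^2-4pL$. If $p>p_c$ the
equilibrium is a focus, so $v_Q$ has a last critical point. It is a local
maximum with $v_Q^{p-1}>L$, and it is the global maximum because $E$ increases.
If $p\le p_c$ the roots $\kappa_1,\kappa_2$ are positive. By convexity, the
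bounded function $z=L^{1/(p-1)}-v_Q$ satisfies
$(\partial_t-\kappa_1)(\partial_t-\kappa_2)z\ge0$. Two integrations from
$+\infty$ give $z\ge0$. Every critical point of $v_Q$ is then a strict local
minimum. Since $v_Q(+\infty)=0$, there is none.

The last assertions follow from the continuous dependence of $P$ and $Q$ on $p$.
Here we use that the critical point of $v_P$ is nondegenerate also for
$p=p_0,p_1$, and that $v_Q$ is a translate of $v_P$ for $p=p_1$.
\end{proof}

The lemma shows that $W\le r^{-\alpha}$ and that $W'<0$ for $r>0$. Let
\[
 \cL=-\Delta-V,\qquad
 V=\begin{cases}p\mu_iW^{p-1},&r<1,\\ p\mu_eW^{p-1},&r>1,\end{cases}
 \qquad\text{so that}\quad 0\le V\le p\mu_ir^{-2}.
\]
Let $Z$ be the radial solution of $\cL Z=0$ with $Z(1)=0$ and $Z'(1)=-1$. In
$B_1$ it is a positive multiple of $\alpha W+rW'$. When $p>p_c$ the same is true
outside $B_1$, with another multiple, and we put $\nu=n-2$. When $p\le p_c$ we
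let $\nu$ be the smaller root of $\nu(n-2-\nu)=pL$; then
\[
 Z=-r^{-\nu}\int_1^rs^{2\nu-n+1}\,ds\quad\text{for }r>1,\qquad
 n-2-\alpha<\nu\le\frac{n-2}2.
\]
In both cases
\begin{equation}\label{Z}
 Z>0\text{ for }r<1,\quad Z<0\text{ for }r>1,\qquad
 \frac{rZ'}Z\to-\nu,\quad r^{n-2-\alpha}Z\to0\quad\text{as }r\to\infty.
\end{equation}
As $p\to p_0$ or $p\to p_1$, the functions $W$ and $Z$ converge in
$C^1_{\rm loc}(\R^n)$, and we use the same letters for the limits. The limit $Z$
vanishes only on $S$. At $p_0$ we have $W=r^{2-n}$ and $V=0$ outside $B_1$. At
$p_1$ we have $W=(2/(1+r^2))^{(n-2)/2}$.

For a radial function $y$ we define
\begin{equation}\label{J}
 J_y(r)=r^{n-1}\big(Z'\,(y-W)-Z\,(y-W)'\big),\qquad\text{so that}\qquad
 J_y'=r^{n-1}Z\,\cL(y-W).
\end{equation}
A radial superharmonic function is concave in the variable $r^{2-n}$. For such
$y$ we read $y'$ as the left derivative and $J_y'$ as a measure.

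\begin{lem}\label{lemrad}
Let $y$ be positive, continuous and radial.
\begin{itemize}
\item[\rm(i)] If $-\Delta y\ge\mu_ey^p$ for $R/2<r<2R$, then
$y(R)+R|y'(R)|\le C(n,p)R^{-\alpha}$.
\item[\rm(ii)] If $-\Delta y\ge\mu_ey^p$ for $r>R$, then $J_y(\infty)=0$ and
$y(R)\le R^{-\alpha}$.
\item[\rm(iii)] Let $p_0\le p<p_1$. If $y\in C^1(\R^n)$,
$-\Delta y\le\mu_iy^p$ and $y\le r^{-\alpha}$, then $y=W_\rho$ in $B_\rho$ for
some $\rho>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Concavity in $r^{2-n}$ gives $R|y'(R)|\le Cy(R)$, and $y\ge cy(R)$ on the
annulus $3R/4<r<3R/2$. Hence $\mu_e(cy(R))^{p-1}$ does not exceed the first
eigenvalue of this annulus.

(ii) By (i) and \eqref{Z}, $J_y(\infty)=0$. After scaling we may take $R=1$.
Convexity of $s\mapsto s^p$ gives $\cL(y-W)\ge0$ for $r>1$. So $J_y$ is
nonincreasing there, and $1-y(1)=J_y(1+)\ge0$.

(iii) We have $W_\rho>y$ on $\overline{B_\rho}$ for small $\rho$, but not for
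large $\rho$. Take the first $\rho$ for which this fails, and put $d=W_\rho-y$.
In $B_\rho$ we have $d\ge0$, hence $-\Delta d\ge0$, so $r^{n-1}d'$ is
nonincreasing and $d'\le0$. Therefore $d(\rho)=0$. Thus $y$ touches
$r^{-\alpha}$ at $\rho$, and $d'(\rho)=0$. It follows that $d\equiv0$ in
$B_\rho$.
\end{proof}

We next solve two linear problems. In $B_1$ put
\[
 m=p(p-1)\mu_iW^{p-2}Z,\qquad \|g\|^2=\int_{B_1}mg^2.
\]
Call a function \emph{low} if its expansion in spherical harmonics contains only
the degrees $0$ and $1$, and \emph{high} if it contains neither.

\begin{lem}\label{lemlin}
Suppose $\|g\|=1$. The following statements hold with constants $C=C(n,p)$
which remain bounded as $p\to p_0$ and as $p\to p_1$.
\begin{itemize}
\item[\rm(i)] If $g$ is low, there are an affine function $A$ and
$\chi\in H_0^2(B_1)$ such that $\cL\chi=mg-A$ in $B_1$ and
$\|\chi\|_{H^2}\le C$.
\item[\rm(ii)] If $g$ is high, there is a unique high $\chi\in\dot H^1(\R^n)$
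such that $\cL\chi=mg\,1_{B_1}$. It satisfies $\|\nabla\chi\|_{L^2}\le C$, and
$|\chi|+r|\nabla\chi|\le C|Z|$ for $r\ge2$.
\item[\rm(iii)] There is $\vartheta=\vartheta(n)<1$ such that, for $p$ close
enough to $p_0$ or $p_1$, every $\chi$ in {\rm(ii)} satisfies
$(\mu_i-\mu_e)\|\chi\|_{L^2(S)}^2\le\vartheta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\int_{B_1}Z>0$ and $\int_{B_1}x_k\partial_kW<0$, we can choose $A$ so
that $mg-A$ is orthogonal in $L^2(B_1)$ to $Z,\partial_1W,\dots,\partial_nW$.
The function $Z$ is the first Dirichlet eigenfunction of $\cL$ in $B_1$, with
eigenvalue $0$. So the equation has a low solution in $H^2\cap H_0^1$. As
$\cL\partial_kW=0$ in $B_1$, Green's formula gives $\int_Sx_k\partial_r\chi=0$.
Hence $\partial_r\chi$ is constant on $S$, and we make it zero by adding a
multiple of $Z$. The bounds are uniform because $W$ and $Z$ converge at the
endpoints.

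(ii) Differentiating \eqref{W}, we find that $e=-W'>0$ satisfies
\begin{equation}\label{e}
 \cL e+\frac{n-1}{r^2}e=(\mu_i-\mu_e)\,\delta_{\{r=1\}}\ge0.
\end{equation}
Consequently $\int(\partial_r\chi)^2+((n-1)r^{-2}-V)\chi^2\ge0$ for all
$\chi\in\dot H^1$. On high functions the spherical Laplacian has eigenvalues at
least $2n$, so for high $\chi$
\[
 \int|\nabla\chi|^2-V\chi^2\ge(n+1)\int\frac{\chi^2}{r^2}.
\]
Since $V\le p\mu_ir^{-2}$, this form is uniformly coercive on the high functions
in $\dot H^1$. This gives existence, uniqueness and the energy bound.

Interior estimates give $|\chi|\le C|Z|$ for $\frac32\le r\le2$. In
$r>\frac32$ the function $w=(\pm\chi/|Z|-C)_+$ satisfies
$\operatorname{div}(Z^2\nabla w)\ge0$ and $|Z|w\le|\chi|$. With a standard
cutoff $\eta_R$ at radius $R$ we get
\[
 \int\eta_R^2Z^2|\nabla w|^2\le4\int\chi^2|\nabla\eta_R|^2\to0
 \quad\text{as }R\to\infty.
\]
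Thus $w=0$. The gradient bound follows from scaled interior estimates and
Harnack's inequality for $|Z|$.

(iii) Near $p_1$ this follows from (ii), because $\mu_i-\mu_e\to0$. As
$p\to p_0$ we can take weak limits of $\sqrt m\,g$ in $L^2$ and of $\chi$ in
$\dot H^1$, and the traces on $S$ converge strongly. So it suffices to prove,
for $p=p_0$ and $\|g\|\le1$, that
\begin{equation}\label{gap}
 \mu_i\|\chi\|_{L^2(S)}^2\le\Big(\frac{\mu_i}{\mu_i+\alpha}\Big)^2.
\end{equation}
In $B_1$ we have $Z\cL(\mu_iW^p)=-me^2$, so Green's formula gives
\begin{equation}\label{me}
 \int_0^1me^2r^{n-1}\,dr=\mu_i.
\end{equation}
Let $y(r)$ and $\gamma(r)$ be the coefficients of $\chi$ and $g$ along a
normalized spherical harmonic of degree $\ell\ge2$. As $\chi$ is harmonic
outside $B_1$, we have $y'(1)=-(n-2+\ell)y(1)$. By Kato's inequality,
\[
 \cL|y|+\frac{n-1}{r^2}|y|\le m|\gamma|\quad\text{for }0<r<1.
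\]
Multiply by $er^{n-1}$ and integrate, using \eqref{e}, $e(1)=\alpha$ and
$e'(1-)=\mu_i-(n-1)\alpha$. With \eqref{me} the result is
\[
 \big(\mu_i+(\ell-1)\alpha\big)|y(1)|\le\int_0^1m|\gamma|e\,r^{n-1}dr
 \le\Big(\mu_i\int_0^1m\gamma^2r^{n-1}dr\Big)^{1/2}.
\]
Squaring and summing over an orthonormal basis of harmonics yields \eqref{gap}.
\end{proof}

We call a sequence of exponents \emph{admissible} if Lemma \ref{lemlin}(iii)
applies to each of its terms and it is constant, or tends to $p_0$, or tends to
$p_1$. In the next two lemmas $p$ runs through such a sequence, indexed by $j$,
and $W,Z,\mu_i,\mu_e$ vary with it. We put $D=\lim(\mu_i-\mu_e)$.

\begin{lem}\label{lembath}
Suppose $0<G_j\to0$, the functions $\chi_j$ are bounded in $H^1(B_2)$, and the
functions $f_j$ satisfy
\[
 |f_j|\le(D+o(1))W^p\quad\text{in }B_2,\qquad\int_{B_2}|Zf_j|\le G_j.
\]
Suppose also that $Zf_j$ does not change sign. Then
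\[
 \Big|\int_{B_2}f_j\chi_j\Big|\le\sqrt{2DG_j}\,\|\chi_j\|_{L^2(S)}+o(\sqrt{G_j}).
\]
\end{lem}

\begin{proof}
Fix a small $\ep>0$ and let $T=\{1-\ep<r<1+\ep\}$. On $B_2\setminus T$ we have
$|Z|\ge c_\ep>0$, so the $L^{2n/(n+2)}$ norm of $f_j$ there is
$O(G_j^{(n+2)/(2n)})$. By Sobolev's inequality this region contributes
$o(\sqrt{G_j})$.

For $\theta\in S$ let
$h_\pm(\theta)=\int_0^\ep|f_j((1\pm s)\theta)|(1\pm s)^{n-1}ds$. If
$0\le k\le M$, then $(\int_0^\infty k\,ds)^2\le2M\int_0^\infty sk\,ds$. Since
$|Z(1\pm s)|=s(1+O(\ep))$ for $0<s<\ep$, we obtain
\[
 \int_S(h_+^2+h_-^2)\le2\big(D+O(\ep)+o(1)\big)G_j.
\]
The function
$\omega(\theta)=\sup_{|r-1|<\ep}|\chi_j(r\theta)-\chi_j(\theta)|$ has norm
$O(\sqrt\ep)$ in $L^2(S)$. As $f_j$ has opposite signs on the two sides of $S$,
\[
 \Big|\int_Tf_j\chi_j\Big|\le\int_S|h_+-h_-|\,|\chi_j|+\int_S(h_++h_-)\,\omega.
\]
Use $(h_+-h_-)^2\le h_+^2+h_-^2$ and the Cauchy--Schwarz inequality. Then let
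$j\to\infty$, and finally $\ep\to0$.
\end{proof}

The following lemma is the main step towards Theorems \ref{thmsharp} and
\ref{thmrigid}. It requires closeness to $W$ only in $B_3$.

\begin{lem}\label{lemrigid}
Let $4<R_j\le\infty$ and $R_j\to\infty$. Suppose $u_j\ge0$ satisfies
$-\Delta u_j\ge\mu_eu_j^p$ in $B_{2R_j}$ in the sense of distributions, and
solves \eqref{norm} in $B_3$. Suppose $u_j-W\to0$ uniformly in $B_3$ and
\begin{equation}\label{orth}
 \int_{B_1}(u_j-W)A=0\quad\text{for every affine function }A.
\end{equation}
\begin{itemize}
\item[\rm(i)] If $R_j=\infty$, then $u_j=W$ for all large $j$.
\item[\rm(ii)] If $p$ is constant and $R_j<\infty$, then
\[
 \limsup_{j\to\infty}\frac{J_{\bar u_j}(R_j)}{R_j^{n-2-\alpha}|Z(R_j)|}\le0.
\]
\end{itemize}
\end{lem}

\begin{proof}
In case (i), $J_{\bar u_j}(R_j)=0$ by Lemma \ref{lemrad}(ii). In case (ii) we
suppose, for contradiction, that the quotient is at least $c>0$ along a
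subsequence. We drop the index $j$ and put
\[
 \psi=u-W,\qquad H=u^p-W^p-pW^{p-1}\psi\ge0,\qquad
 \sigma=\cL\psi-\mu_iH1_{B_1}.
\]
Then $\sigma=-\Delta u-\mu_iu^p\le0$ in $B_1$, and
$\sigma=(-\Delta u-\mu_eu^p)+\mu_eH\ge0$ outside $B_1$. Thus $Z\sigma\le0$, and
$|\sigma|\le(D+o(1))W^p$ in $B_2$. Integration of \eqref{J} gives
\begin{equation}\label{key}
 \int_{B_R}|Z\sigma|+|S|\,J_{\bar u}(R)=\mu_i\int_{B_1}ZH=:G.
\end{equation}
If $G=0$, then $J_{\bar u}(R)=0$ and $H=0$ in $B_R$. This proves (i) and is a
contradiction in case (ii). So it remains to exclude that $G>0$ along a
subsequence. By Taylor's theorem, $G\to0$ and
\begin{equation}\label{taylor}
 \|\psi\|^2=(2+o(1))G.
\end{equation}
Lemma \ref{lembath} applies to $\sigma$. Its proof also applies to
$\mu_iH1_{B_1}$, with $0$ in place of $D$. Hence, for $\chi$ bounded in
$H^1(B_2)$,
\begin{equation}\label{pair}
 \Big|\int_{B_2}\chi\,\cL\psi\Big|\le\sqrt{2DG}\,\|\chi\|_{L^2(S)}+o(\sqrt G).
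\end{equation}

Write $\psi=\psi_{\rm l}+\psi_{\rm h}$ in $B_1$, with $\psi_{\rm l}$ low and
$\psi_{\rm h}$ high. If $\psi_{\rm l}\ne0$, take $\chi$ from Lemma
\ref{lemlin}(i) with $g=\psi_{\rm l}/\|\psi_{\rm l}\|$, and extend it by zero.
By \eqref{orth} and \eqref{pair},
\[
 \|\psi_{\rm l}\|=\int_{B_1}(mg-A)\psi=\int_{B_1}\chi\,\cL\psi=o(\sqrt G).
\]
If $\psi_{\rm h}\ne0$, take $\chi$ from Lemma \ref{lemlin}(ii) with
$g=\psi_{\rm h}/\|\psi_{\rm h}\|$. For finite $s\in(4,R]$ let $\eta$ be a
standard cutoff, supported in $B_s$ and equal to $1$ in $B_{s/2}$. Lemma
\ref{lemrad}(i) gives $\int_{B_s\setminus B_{s/2}}|\psi|\le C(n,p)s^{n-\alpha}$.
Since $|\chi|+r|\nabla\chi|\le C|Z|$ on this annulus,
\[
 \Big|\,\|\psi_{\rm h}\|-\int\eta\chi\,\cL\psi\Big|
 =\Big|\int\psi\,(2\nabla\eta\cdot\nabla\chi+\chi\Delta\eta)\Big|
 \le C(n,p)\,s^{n-2-\alpha}|Z(s)|.
\]
In case (i), \eqref{Z} lets us choose $s$ so that the right side is at most $G$.
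In case (ii) we take $s=R$, and the right side is $O(G)$ by \eqref{key} and our
assumption. The part of $\int\eta\chi\,\cL\psi$ outside $B_2$ is at most
$C\int_{B_R}|Z\sigma|\le CG$ in absolute value. So \eqref{pair} and Lemma
\ref{lemlin}(iii) give
\[
 \|\psi_{\rm h}\|\le\sqrt{2\vartheta G}+o(\sqrt G).
\]
Therefore
$\|\psi\|^2=\|\psi_{\rm l}\|^2+\|\psi_{\rm h}\|^2\le(2\vartheta+o(1))G$. As
$\vartheta<1$, this contradicts \eqref{taylor}.
\end{proof}

\begin{rem}\label{remmod}
If $u_j-W\to0$ locally uniformly, then \eqref{orth} can be arranged by replacing
$u_j$ with $\rho_j^\alpha u_j(\xi_j+\rho_j\,\cdot)$, where
$(\xi_j,\rho_j)\to(0,1)$. Indeed, the maps
\[
 (\xi,\rho)\mapsto\int_{B_1}\big(\rho^\alpha u_j(\xi+\rho x)-W(x)\big)\,(x,1)\,dx
 \in\R^{n+1}
\]
converge locally uniformly to a $C^1$ map which vanishes at $(0,1)$. Its
derivative there is diagonal, with entries $\int_{B_1}x_k\partial_kW<0$ and
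$\int_{B_1}(\alpha W+rW')>0$. Brouwer degree gives the required zeros.
\end{rem}

\begin{rem}\label{remblow}
We use the rescaling method of \cite{PQS} in the following form. Suppose $u_j$
is a positive solution of \eqref{main} or \eqref{norm} near
$\overline{B_{d_j}(z_j)}$, and $d_ju_j(z_j)^{1/\alpha}\to\infty$. Let $x_j$
maximize $(d_j-|x-z_j|)u_j(x)^{1/\alpha}$ on this ball, and let
$\rho_j=u_j(x_j)^{-1/\alpha}$. Then $\rho_j=o(d_j)$. The functions
$\rho_j^\alpha u_j(x_j+\rho_j\,\cdot)$ equal $1$ at the origin and are at most
$2^\alpha$ on balls which exhaust $\R^n$. By $W^{2,q}$ estimates, a subsequence
converges in $C^1_{\rm loc}$ to a bounded positive entire solution of the
limiting inequality.
\end{rem}

\section{Proofs for entire solutions}\label{secentire}

Theorem \ref{thmhardy} rests on three known results.
\begin{itemize}
\item[(A)] (Agostiniani and Mazzieri \cite{AM}; see also
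\cite[Theorem 1.3]{AFM}, and \cite{C} for related formulas.) Let $\Omega$ be a
bounded open set with smooth boundary, not necessarily connected, whose exterior
is connected. Let $h$ be its capacitary potential: $h$ is harmonic outside
$\overline\Omega$, equals $1$ on $\partial\Omega$, and tends to $0$ at infinity.
If $\beta\ge\frac{n-2}{n-1}$, then
$\tau^{-\beta\frac{n-1}{n-2}}\int_{\{h=\tau\}}|\nabla h|^{1+\beta}$ is
nondecreasing in $\tau\in(0,1]$.
\item[(B)] (Alt and Caffarelli \cite[Sections 2, 3 and 6]{AC}.) Let $q$ be
smooth and positive, and let $w\ge0$ be a local minimizer of
$\int|\nabla w|^2+q^21_{\{w>0\}}$. Then $w$ is locally Lipschitz and harmonic in
$\{w>0\}$. At each $x_0\in\partial\{w>0\}$, the upper limit of $|\nabla w(x)|$
as $x\to x_0$ within $\{w>0\}$ is at most $q(x_0)$.
\item[(C)] (Maz'ya \cite[Chapter 2]{M}.) If $f\ge0$ and $\int_Ff\le M\capa F$
for all compact $F$, then $\int f\zeta^2\le4M\int|\nabla\zeta|^2$ for all
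$\zeta\in C_c^\infty(\R^n)$.
\end{itemize}

We first extend Lemma \ref{lemrad}(ii) from spheres to general hypersurfaces.

\begin{lem}\label{lemsurf}
Suppose $U$ is smooth and positive and $-\Delta U\ge\mu_eU^p$ in $\R^n$. Then for
$\Omega$ and $h$ as in {\rm(A)},
\[
 \int_{\partial\Omega}U|\nabla h|\le
 \int_{\partial\Omega}\Big(\frac{|\nabla h|}{n-2}\Big)^\alpha|\nabla h|.
\]
\end{lem}

\begin{proof}
Let $k=\int_{\partial\Omega}|\nabla h|$. The statement is unchanged when $U$ and
$\Omega$ are replaced with $\rho^\alpha U(\rho\,\cdot)$ and $\Omega/\rho$, so we
may assume that the right side equals $k$. Since
$\alpha>\frac{n-2}2\ge\frac{n-2}{n-1}$, (A) gives
\[
 \int_{\{h=\tau\}}|\nabla h|^{1+\alpha}\le k(n-2)^\alpha\tau^{\alpha\frac{n-1}{n-2}}.
\]
Put $Y(\tau)=k^{-1}\int_{\{h=\tau\}}U|\nabla h|$. As
$1+\alpha=\frac{p+1}{p-1}$, H\"older's inequality shows that for regular values
$\tau$
\[
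 \int_{\{h=\tau\}}\frac{U^p}{|\nabla h|}
 \ge(kY)^p\Big(\int_{\{h=\tau\}}|\nabla h|^{1+\alpha}\Big)^{1-p}
 \ge\frac{k\,Y^p}{(n-2)^2}\,\tau^{-2\frac{n-1}{n-2}}.
\]
For $0\le\zeta\in C_c^\infty(0,1)$ we have
$\Delta\zeta(h)=\zeta''(h)|\nabla h|^2$. By the coarea formula,
\[
 -k\int_0^1Y\zeta''\,d\tau=\int\zeta(h)(-\Delta U)
 \ge\frac{k\mu_e}{(n-2)^2}\int_0^1\zeta\,Y^p\tau^{-2\frac{n-1}{n-2}}\,d\tau.
\]
So $Y$ agrees almost everywhere with a concave function, and $y(r)=Y(r^{2-n})$
satisfies $-\Delta y\ge\mu_ey^p$ for $r>1$. By Hopf's lemma $Y$ is continuous
near $\tau=1$. Lemma \ref{lemrad}(ii) now gives $Y(1)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhardy}]
Assume $u\not\equiv0$. By Jensen's inequality the mollifications of $u$ are
supersolutions, so by Fatou's lemma we may take $u$ smooth and positive. Let
$U=\mu_e^{-1/(p-1)}u$, and suppose that the first inequality in \eqref{hardy}
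fails for some $F$. This means that $(n-2)^2\int_FU^{2/\alpha}>\capa F$. Choose
a smooth positive $q\in L^2\cap L^\infty(\R^n)$ with
\[
 q<(n-2)U^{1/\alpha}\quad\text{in }\R^n,\qquad \int_Fq^2>\capa F.
\]
The functional
\[
 \int_{\R^n}|\nabla h|^2-\int_{\{h=1\}}q^2,\qquad h\in\dot H^1(\R^n),\quad0\le h\le1,
\]
is bounded below and takes negative values. By weak compactness and Fatou's
lemma it has a minimizer $h$, and $\{h=1\}$ has positive measure. If $\tilde h$
is the harmonic replacement of $h$ in a ball $B$, minimality gives
$\int_B|\nabla(h-\tilde h)|^2\le\|q\|_\infty^2|B|$. By Campanato's iteration,
$h$ is uniformly H\"older continuous in $\R^n$. As $h\in L^{2n/(n-2)}$, it tends
to $0$ at infinity. In particular $\{h=1\}$ is compact.

Now (B) applies to $w=1-h$. If $\tau<1$ is a regular value of $h$ close enough
to $1$, then
\[
 \frac{|\nabla h|}\tau<(n-2)U^{1/\alpha}\quad\text{on }\{h=\tau\}.
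\]
The set $\Omega=\{h>\tau\}$ is bounded and smooth, and its exterior is connected
by the maximum principle. Its capacitary potential is $h/\tau$. This contradicts
Lemma \ref{lemsurf} and proves the first inequality in \eqref{hardy}. The second
follows from (C).

When $p\le p_c$ we have $\mu_e=L$. For $u=L^{1/(p-1)}|x|^{-\alpha}$ the first
inequality is then an equality on balls about the origin, and the second is
Hardy's inequality with its best constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstable}]
If $p\le p_c$, then $4p\mu_e=4pL\le(n-2)^2$ and Theorem \ref{thmhardy} applies.
If $p_c<p<p_1$, then $L^{1/(p-1)}|x|^{-\alpha}$ is unstable, since Hardy's
constant is sharp. If $p\ge p_1$, let $k$ be the least integer with
$k\ge2\alpha+2$. Then $3\le k\le n$ and $|2\alpha-(k-4)|\le2<2\sqrt{k-1}$. So
$L_k=\alpha(k-2-\alpha)$ satisfies $4pL_k>(k-2)^2$, and
$L_k^{1/(p-1)}(x_1^2+\dots+x_k^2)^{-\alpha/2}$ is an unstable distributional
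solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmliou}]
Let $u$ be a positive entire solution and $\kappa=a^*/a<1$. Apply Theorem
\ref{thmhardy} to $a^{1/(p-1)}u$ with $\zeta=u\eta$, where
$\eta\in C_c^\infty$. This gives
\[
 \int u^{p+1}\eta^2\le\kappa\int|\nabla(u\eta)|^2
 =\kappa\int\big(\eta^2u(-\Delta u)+u^2|\nabla\eta|^2\big)
 \le\kappa\int\big(u^{p+1}\eta^2+u^2|\nabla\eta|^2\big).
\]
Absorb the first term on the right, take for $\eta$ a large power of a standard
cutoff for $B_R$, and use H\"older's inequality. We get
$\int_{B_R}u^{p+1}\le CR^{n-2-2\alpha}$, which tends to $0$ as $R\to\infty$.
This is impossible.
\end{proof}

For Theorem \ref{thmrigid} we need to identify the limits that arise as
$p\to p_0$.

\begin{lem}\label{lemserrin}
Let $p=p_0$. Suppose $u$ is a bounded positive solution of
$0\le-\Delta u\le\mu_iu^p$ in $\R^n$, and $\bar u(r)\le r^{2-n}$ for all $r$.
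Then $u=W_\rho(\cdot-x_0)$ for some $\rho$ and $x_0$.
\end{lem}

\begin{proof}
Let $f=-\Delta u$. The Riesz decomposition and the bound on $\bar u$ give
$u=\cN f$ and $\int f\le(n-2)|S|$. As $f\in L^1\cap L^\infty$, the function $u$
tends to $0$ at infinity and attains its maximum at some point $x_0$. Let $^*$
denote symmetric decreasing rearrangement, and put $y=\cN f^*$. Then $r^{n-2}y$
is nondecreasing and at most $1$. Talenti's theorem \cite{Ta}, applied in balls
exhausting $\R^n$, gives $u^*\le y$. Hence
\[
 -\Delta y=f^*\le\mu_i(u^*)^p\le\mu_iy^p.
\]
By Lemma \ref{lemrad}(iii), $y=W_\rho$ in some $B_\rho$. Then $r^{n-2}y=1$ for
$r\ge\rho$, so $y=W_\rho$ everywhere. The displayed inequalities are equalities
in $B_\rho$, and therefore $u(x_0)=y(0)$. That is,
\[
 \int f(x)|x-x_0|^{2-n}dx=\int f^*(x)|x|^{2-n}dx.
\]
The kernel is strictly decreasing, so almost every superlevel set of $f$ is, up
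to a null set, a ball about $x_0$. Thus $u=y(\cdot-x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrigid}]
The listed functions solve \eqref{main} for $a=a_*$ and for no larger $a$. So it
suffices to show that, for small $\delta$, every positive entire solution of
\eqref{norm} is a translate of some $W_\rho$. Suppose there are counterexamples
$u_j$ with exponents tending to $p_0$ or to $p_1$. By Remark \ref{remblow} we
may translate and rescale them so that they converge locally uniformly to a
bounded positive function $u$.

At $p_1$ the limit solves $-\Delta u=\mu_iu^{p_1}$. By \cite{CGS}, the positive
entire solutions of this equation are the translates of the functions $W_\rho$.
At $p_0$, Lemma \ref{lemrad}(ii) gives $\bar u_j\le r^{-\alpha}$. Hence
$\bar u\le r^{2-n}$, and Lemma \ref{lemserrin} gives the same conclusion. After
another translation and dilation we have $u_j-W\to0$ locally uniformly, and by
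Remark \ref{remmod} we may assume \eqref{orth}. Lemma \ref{lemrigid}(i) now
shows that $u_j=W$ for large $j$, a contradiction.
\end{proof}

We fix $\delta$ so small that Theorem \ref{thmrigid} and Lemma \ref{lemlin}(iii)
both hold under \eqref{ends}.

\begin{proof}[Proof of Proposition \ref{prorad}]
Let $y$ be a positive radial entire solution of \eqref{norm}. By Lemma
\ref{lemrad}(ii) and (iii), $y=W$ in $B_1$ after a dilation. Then
$J_y(1)=J_y(\infty)=0$, so the nonnegative function $\cL(y-W)$ vanishes for
$r>1$. Strict convexity of $s\mapsto s^p$ gives $y=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}]
Choose $a'\in(a,a_*)$ and put $\tilde v=(a')^{-1/(p-1)}v_Q$ and $M=\max v_P$.
Since $\mu_e/a'>\mu_i$, Lemma \ref{lemode} shows that the final decreasing arc
of $\tilde v$ takes every value in $(0,M]$ with negative slope. The decreasing
arc of $v_P$ takes the same values. At height $M$ the slope of $v_P$ is zero. As
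the height tends to $0$, the slope of $v_P$ has a negative limit, while that of
$\tilde v$ tends to zero. So the two slopes agree at some height. Translating
$\tilde v$ in $t$ and joining the two functions there, we obtain a positive
radial $w\in C^{1,1}(\R^n)$. It satisfies $-\Delta w=w^p$ in a ball and
$-\Delta w=a'w^p$ outside it, and $r^{n-2}w$ has a positive limit at infinity.

Change $-\Delta w$ in a thin shell to get a smooth radial $g$ with
$a'w^p\le g\le w^p$. As the shell shrinks, $\cN g/w\to1$ uniformly. Since
$a<a'$, a constant multiple of $\cN g$ solves \eqref{main}.
\end{proof}

\section{Proofs for an isolated singularity}

\begin{proof}[Proof of Theorem \ref{thmlarge}]
Choose $\eta>0$ and $a_2$ so that $a_1:=a(1+\eta)^p<a_2<a_*$. Let $y_0$ be the
solution just constructed, with $a_2$ in place of $a$. Fix points $x_j$ with
$|x_j|=4^{-j}$, $j\ge1$, and put
$y_j(x)=\rho_j^{-\alpha}y_0((x-x_j)/\rho_j)$. For $j\ge0$ let
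\[
 g_j=-\Delta y_j,\qquad Y_j=\sum_{k=0}^jy_k,\qquad
 E_j=\Big(a_1Y_j^p-a_2\sum_{k=0}^jy_k^p\Big)_+.
\]
Then $E_0=0$. We choose $\rho_1,\rho_2,\dots$ in turn, so small that
\begin{gather}
 y_j(x_j)\ge j\varphi(|x_j|),\qquad
 y_j+g_j+|\nabla g_j|\le2^{-j}\quad\text{for }|x-x_j|\ge|x_j|/2,\label{c1}\\
 \cN|E_j-E_{j-1}|\le2^{-j}\eta\,y_0.\label{c2}
\end{gather}
Condition \eqref{c1} holds for small $\rho_j$ because $\alpha<n-2$ and $y_0$ is
a multiple of a dilation of $Q$ near infinity. For \eqref{c2}, note that
$a_1(s+t)^p-a_2t^p\le Cs^p$ for $s,t\ge0$, so that $E_j\le CY_{j-1}^p$. Thus
$|E_j-E_{j-1}|/y_0^p$ is bounded independently of $\rho_j$. As $\rho_j\to0$ it
tends to $0$ uniformly outside each neighborhood of $x_j$, because $y_j/y_0$
does. Since $\cN(y_0^p)\le y_0/a_2$, \eqref{c2} follows.

Let $g=\sum g_j$, $Y=\sum y_j=\cN g$ and $E=\lim E_j$. Then $g$ is locally
Lipschitz and $Y$ is locally bounded in $\R^n\setminus\{0\}$. Also
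$a_1Y^p\le g+E$ and $\cN E\le\eta Y$. The order preserving map
$Tu=\cN\max\{g,au^p\}$ therefore satisfies
\[
 TY\ge Y,\qquad T((1+\eta)Y)\le\cN(g+E)\le(1+\eta)Y.
\]
Iteration from $Y$ yields a fixed point $u$ with $Y\le u\le(1+\eta)Y$. It solves
$-\Delta u=\max\{g,au^p\}$ in $\R^n\setminus\{0\}$, and so it is $C^2$ there. As
$g\le\sum y_j^p\le u^p$, it satisfies \eqref{main}. Finally
$u(x_j)\ge j\varphi(|x_j|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}]
If \eqref{bound} fails along $z_j\to0$, then Remark \ref{remblow} with
$d_j=|z_j|/2$ produces a positive entire solution. This contradicts Theorem
\ref{thmliou}.

The inequality $a_*\le a^*$ follows from Theorems \ref{thmexist} and
\ref{thmliou}. In $B_1$ we have $V\ge p\mu_i$, and the first Dirichlet
eigenvalue of $\cL$ is zero. Hence $\mu_i\le\lambda_1$. Now
$a^*/a_*=4\mu_i/(n-2)^2$, and $\sqrt{\lambda_1}$ is the first positive zero of
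the Bessel function of order $\frac{n-2}2$, which is $\frac{n-2}2+O(n^{1/3})$.
This proves \eqref{ratio}.
\end{proof}

The same rescaling proves Theorem \ref{thmsharp} when $a>a_*$. When $a=a_*$
entire solutions exist, and we must show that they do not arise as limits.

\begin{proof}[Proof of Theorem \ref{thmsharp}]
It suffices to treat a positive solution $u$ of \eqref{norm} in
$B_2\setminus\{0\}$. Being positive and superharmonic, $u$ satisfies
$-\Delta u\ge\mu_eu^p$ in all of $B_2$ in the sense of distributions \cite{BL}.
By Lemma \ref{lemrad}(i), $\bar u(r)\le Cr^{-\alpha}$ for $r\le1$.

Suppose \eqref{bound} fails. By Remark \ref{remblow}, Theorem \ref{thmrigid} and
Remark \ref{remmod}, there are $x_j\to0$ and $\rho_j=o(|x_j|)$ such that the
functions $u_j=\rho_j^\alpha u(x_j+\rho_j\,\cdot)$ converge locally uniformly to
$W$ and satisfy \eqref{orth}. Let $y_j(r)$ be the mean of $u$ on
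$\partial B_r(x_j)$. Suppose $r_j\le\frac12$ and $R_j=r_j/\rho_j\to\infty$. By
\eqref{Z}, \eqref{J} and Lemma \ref{lemrad}(i), the conclusion of Lemma
\ref{lemrigid}(ii) reads
\begin{equation}\label{obstr}
 \limsup_{j\to\infty}\,r_j^\alpha\big(r_jy_j'(r_j)+\nu y_j(r_j)\big)\le
 \begin{cases}0,&p>p_c,\\ \nu-\alpha,&p\le p_c.\end{cases}
\end{equation}
We find radii which violate this.
\medskip

\noindent{\bf Case 1.} Suppose $p>p_c$, so that $\nu=n-2$. The positive function
$r^{n-2}\bar u(r)$ tends to $0$ as $r\to0$. Its derivative is therefore positive
at some $s\in(0,\frac12)$. Since $y_j\to\bar u$ in $C^1$ near $s$, the choice
$r_j=s$ contradicts \eqref{obstr}.
\medskip

\noindent{\bf Case 2.} Suppose $p\le p_c$. Put $\ep_j=|x_j|$. Passing to a
subsequence, we may assume that $\ep_{j+1}/\ep_j\to0$ and
$x_j/\ep_j\to\theta\in S$. We may also assume that the superharmonic functions
$\ep_j^\alpha u(\ep_j\,\cdot)$, which are bounded in $L^1_{\rm loc}$, converge
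in $L^1_{\rm loc}(\R^n)$ to some $U\ge0$. By Fatou's lemma,
$-\Delta U\ge LU^p$.

The function $U$ cannot equal both $|x-\theta|^{-\alpha}$ and $|x|^{-\alpha}$.
If it differs from the first, put $\xi=\theta$. Otherwise put $\xi=0$ and
replace $(x_j,\rho_j)$ with $(x_{j+1},\rho_{j+1})$, keeping $\ep_j$. In either
case
\[
 x_j/\ep_j\to\xi,\qquad\rho_j/\ep_j\to0,\qquad U\ne|x-\xi|^{-\alpha}.
\]
Let $y(r)$ be the mean of $U$ on $\partial B_r(\xi)$, and put $z=1-r^\alpha y$.
By Lemma \ref{lemrad}(ii), $0\le z\le1$. Moreover $z\not\equiv0$. For otherwise
the spherical means of $U^p$ about $\xi$ would be at most $y^p$, and equality in
Jensen's inequality would give $U=|x-\xi|^{-\alpha}$.

Since $\nu<\alpha$, the locally Lipschitz function $r^{\nu-\alpha}z$ tends to
$0$ at infinity, and it is positive somewhere. So it has a negative derivative
at some $s>0$. This says that
\[
 s^\alpha\big(sy'(s)+\nu y(s)\big)>\nu-\alpha.
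\]
The functions $\ep_j^\alpha y_j(\ep_jr)$ are concave in $r^{2-n}$ and converge
to $y$, so their one-sided derivatives at $s$ converge to $y'(s)$. The choice
$r_j=s\ep_j$ contradicts \eqref{obstr}.
\end{proof}

\end{document}
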